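# Counting Type IIA D9-Branes: K-Theory, Moving D-Branes and Matrix Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many unstable D9-branes are needed to build the supersymmetric D-branes of Type IIA theory. Eight D9-branes, half the number in Hořava's construction, carry any D0-brane charge, and eight is optimal. The count changes when the D0-branes are allowed to move. We prove that $N$ identical D0-branes at arbitrary distinct positions can be represented continuously on $n$ D9-branes if and only if $n\ge 8N$. With the standard linear profile at the cores, the condition is $n\ge 8N+8$. The obstruction is a Chern class modulo seven. The exact counts for moving D2-, D4- and D6-branes are $6N$, $4N$ and $N+1$. Consequently no fixed stack of D9-branes contains the classical configuration space of Matrix theory for all $N$, and sixteen do so only for $N\le 2$. We construct a $U(N)$-covariant tachyon that represents this whole space, including non-commuting matrices, on the optimal number $8N$.

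## 1. Introduction

A supersymmetric D-brane of Type IIA theory can be viewed as a defect in the tachyon field on a stack of unstable, spacetime-filling D9-branes. Hořava [1], building on work of Sen [2] and Witten [3], constructed a brane of codimension $2k+1$ in this way from $2^k$ D9-branes, and related its charge to the group $K^{-1}$. For D0-branes the stack has sixteen members. The same sixteen can carry any total D0-brane charge. This led him to suggest that Matrix theory [4] might be contained, for every $N$, in the vortices of a single $U(16)$ gauge theory.

Later work moved toward larger stacks. Witten [5] observed that a finite stack carries no charge on a compact space, and that infinitely many D9-branes recover all of $K^{-1}$; see also [6], and [7] for a review of the construction. Matrix-valued positions $X^m$ are incorporated by tachyons of the form $\Gamma_m(x^m-X^m)$, as in the derivations of the Nahm and ADHM constructions by Hashimoto and Terashima [8]. For $N$ D0-branes this takes $16N$ D9-branes. To our knowledge it has not been determined whether this growth with $N$ is necessary, or what the least number is.

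There are really two counting problems. The first asks for one configuration with a given charge. The second asks for a configuration for every choice of positions of the branes, varying continuously with those positions up to gauge transformations. An embedding of the D0-brane configuration space in the D9-brane theory has to solve the second problem. We solve both exactly. The first three columns of numbers below are the minimal sizes of the stack, and the last is the size used in the earlier constructions.

| brane | $k$ | one configuration | $N$ moving branes | $N$ moving branes, linear cores | earlier: one configuration; $N$ moving branes |
|---|---|---|---|---|---|
| D6 | 1 | $2$ | $N+1$ | not considered | $2$; $2N$ |
| D4 | 2 | $4$ | $4N$ | $4N$ | $4$; $4N$ |
| D2 | 3 | $6$ | $6N$ | $6N+2$ | $8$; $8N$ |
| D0 | 4 | $8$ | $8N$ | $8N+8$ | $16$; $16N$ |

The count for one configuration is an application of the classical stable range theorem for vector bundles. Our main result is the count for moving branes. Its origin is that a Type IIA vortex twists the eigenspaces of the tachyon even at large distance. When $N$ vortices circle an observer independently, their twists cannot be fitted into a bundle of small rank.

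Like the classification in [1], these results are topological. They do not depend on the tachyon potential or on the equations of motion, and we do not claim that our configurations solve those equations.

In section 2 we recall how a finite stack carries charge, and reduce sixteen to eight on a general space. Section 3.1 defines families of moving vortices, section 3.2 finds their minimal rank, and section 3.3 does the same for vortices with linear cores. In section 4 we turn to Matrix theory and compare with Type IIB theory.

## 2. K-Theory and Finite Stacks of D9-Branes

### 2.1 Vortices and their charges

Consider $n$ unstable D9-branes with vanishing $H$-field. They carry a Hermitian Chan–Paton bundle $E$ of rank $n$, a connection, and a tachyon $T$, which is a Hermitian endomorphism of $E$. The connection can be chosen freely and will play no role. Wherever $T$ is invertible, its positive and negative eigenspaces give a splitting

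$$E=E_+\oplus E_-,\qquad n=r_++r_-,\qquad r_\pm={\rm rank}\,E_\pm .\tag{2.1}$$

In the vacuum $T^2=1$, in suitable units. Our lower bounds use only that $T$ is invertible away from the branes.

We need three standard facts [9,10].

(i) The group $\tilde K(S^{2k})$ is generated by a class $\beta$ whose Chern character is the generator $u$ of $H^{2k}(S^{2k};\mathbf Z)$. The K-theory of a product of such spheres is the tensor product of the K-theories of the factors.

(ii) The Chern classes of a bundle $V$ vanish above its rank. In rational cohomology,

$$\log c(V)=\sum_{s\ge1}(-1)^{s-1}(s-1)!\;{\rm ch}_s(V).\tag{2.2}$$

(iii) On a CW complex of dimension at most $2r$, every K-theory class of virtual rank $r$ is represented by a bundle of rank $r$, which is unique up to isomorphism. This is the stable range theorem.

A D$(8-2k)$-brane, with $k\geq1$, is a point in the transverse space $\mathbf R^{2k+1}$. Its charge is measured on a surrounding sphere by

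$$\nu=\int_{S^{2k}}{\rm ch}_k(E_+)\in\mathbf Z .\tag{2.3}$$

Since $E$ extends over the ball, the same integral for $E_-$ is $-\nu$. By (2.2), on this sphere

$$c_k(E_\pm)=\pm\, a\,\nu\,u,\qquad a=(-1)^{k-1}(k-1)!\,.\tag{2.4}$$

Thus a single D0-brane has $c_4(E_+)=-6u$. The factorial will be important.

The vortex of [1] is the Atiyah–Bott–Shapiro configuration [11]

$$T=\Gamma\cdot x\tag{2.5}$$

on the spinor space $\mathcal S=\mathbf C^{2^k}$. We fix the sign of the $\Gamma$-matrices so that it has $\nu=1$.

### 2.2 Eight D9-branes

Let space be the interior of a compact connected manifold $M$ of dimension $2k+1$, and impose $T^2=1$ on $\partial M$. The charge assigned to $(E,T)$ in [1] is the class

$$q=[E,-e^{\pi iT}]\in K^{-1}(M,\partial M).\tag{2.6}$$

The operator $(T+1)/2$ is a Hermitian extension to $M$ of the projector onto $E_+|_{\partial M}$, and $-e^{\pi iT}=e^{2\pi i(T+1)/2}$. This is the exponential formula for the connecting homomorphism $\delta:K(\partial M)\to K^{-1}(M,\partial M)$ [12, §12.2]. With the appropriate sign convention for $\delta$,

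$$q=\delta\,[E_+|_{\partial M}].\tag{2.7}$$

A finite stack can therefore carry only charges in the image of $\delta$, which is the kernel of $K^{-1}(M,\partial M)\to K^{-1}(M)$. These are the charges whose flux can escape to infinity [13]. For closed $M$, (2.7) reproduces the observation of [5].

Write such a charge as $q=\delta\xi$. Let $m(q)$ be the difference between the largest and smallest ranks of $\xi$ on the components of $\partial M$. It does not depend on $\xi$, because two choices differ by a class that extends over the connected space $M$. It counts the net number of D8-branes separating the ends of space, and it vanishes if $\partial M$ is connected.

**(A)** *Every charge $q$ in the image of $\delta$ is carried by $2k+m(q)$ D9-branes with trivial Chan–Paton bundle. On the ball, no nonzero charge is carried by fewer than $2k$. In particular, on any nine-dimensional space with connected boundary, eight D9-branes carry every charge that any finite stack can carry, and eight cannot be lowered.*

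To see this, add an integer to $\xi$ so that its smallest rank is $k$. This does not change $q$, since constants extend over $M$. Put $n=2k+m(q)$. Both $\xi$ and $n-\xi$ now have rank at least $k$ on every component of the $2k$-dimensional manifold $\partial M$. By (iii) they are represented by bundles $E_+$ and $E_-$, and $E_+\oplus E_-$ is trivial.

Set $T=\pm1$ on $E_\pm$. This is a Hermitian $n\times n$ matrix function on $\partial M$, which extends to $M$ by a cutoff in a collar. Its charge is $q$ by (2.7). Conversely, on the ball, $\nu\neq0$ and (2.4) force $r_+\ge k$ and $r_-\ge k$. This proves (A).

For later use, apply the construction to the ball with $\nu=1$. After smoothing, it gives a Hermitian $2k\times2k$ matrix function $J$ on $S^{2k}$ with $J^2=1$ and unit charge. Choose a smooth function $\chi(r)$ that vanishes to infinite order at $r=0$, is positive for $r>0$, and equals one for $r\ge1$. Then

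$$\tau(x)=\chi(|x|)\,J(x/|x|)\tag{2.8}$$

is a smooth unit vortex on $2k$ D9-branes, invertible except at the origin.

The same stack can hold $N$ unit vortices at any one prescribed set of positions. Indeed, the complement of $N$ points is homotopy equivalent to a wedge of $N$ spheres. We use $J$ on each sphere, and multiply the result by the distance to the nearest point, capped at one.

The price of lowering sixteen to eight is manifest rotation symmetry. The group ${\rm Spin}(9)$ has no nontrivial representation of dimension eight or less, so a rotationally covariant tachyon on eight D9-branes would be constant on spheres.

## 3. Moving D-Branes as Bound States of D9-Branes

### 3.1 Families of vortices

Let $F_N$ be the space of ordered $N$-tuples of distinct points in $\mathbf R^{2k+1}$, and let $C_N=F_N/\mathfrak S_N$ be its quotient by permutations. A point $b=\{x_1,\dots,x_N\}$ of $C_N$ specifies $N$ identical, separated, parallel branes.

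By a *family of $N$ vortices on $n$ D9-branes* we mean a Hermitian bundle $E$ of rank $n$ over $C_N\times\mathbf R^{2k+1}$, with a continuous Hermitian endomorphism $T$, such that

1. $T(b,x)$ is invertible whenever $x\notin b$;
2. for each $b$, the charge (2.3) around each point of $b$ is one.

The bundle may be nontrivial along $C_N$. In other words, the fields need only be continuous in $b$ up to gauge transformations, and these are unrestricted at infinity. No symmetry or particular core profile is assumed. A family of rank $n$ gives one of every larger rank, by adding spectator branes with $T=1$.

After labelling the vortices, the bundles $E_\pm$ live on the space $F_{N+1}$ of distinct points $(x_0,x_1,\dots,x_N)$, where $x_0=x$ is the point of observation.

We will use the following facts about configuration spaces. The space $F_{N+1}$ has no homology in degrees between $0$ and $2k$. The group $H^{2k}(F_{N+1};\mathbf Z)$ is free on the classes $\omega_{ij}$, $0\le i<j\le N$, obtained by pulling back $u$ along $(x_i-x_j)/|x_i-x_j|$. The dual basis consists of the spheres on which $x_i$ closely circles $x_j$ while the other points stay fixed [14]. The antipodal map of $S^{2k}$ has degree $-1$, so

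$$\omega_{ji}=-\omega_{ij}.\tag{3.1}$$

In odd-dimensional space, $H^*(F_N;\mathbf Q)$ is the regular representation of $\mathfrak S_N$; see [15]. Finally, $F_N$ has an equivariant deformation retraction onto a cell complex of dimension $2k(N-1)$ [16].

### 3.2 The number of D9-branes

**(B)** *For $k\ge2$, a family of $N$ vortices on $n$ D9-branes exists if and only if $n\ge2kN$. More precisely, every family has $r_+\ge kN$ and $r_-\ge kN$. For $k=1$, a family exists if and only if $n\ge N+1$.*

Existence at $n=2kN$ follows from (2.8). Let $\mathbf C^b$ be the space of functions on the finite set $b$. These spaces form a bundle of rank $N$ over $C_N$, and we take

$$E=\mathbf C^{2k}\otimes\mathbf C^{b},\qquad T(b,x)=\bigoplus_{x_i\in b}\tau(x-x_i).\tag{3.2}$$

It remains to show that for $k\geq2$ no interaction between the vortices can lower the rank, and to treat $k=1$.

*The General Lower Bound*

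We first find the lowest component of the Chern character. By (i), its values on the basic spheres of $F_{N+1}$ are integers. On the sphere where $x_0$ circles $x_j$, the value is the charge of the $j$-th vortex. Hence

$${\rm ch}_k(E_+)=\sum_{j=1}^N\omega_{0j}+\sum_{1\le i<j\le N}w_{ij}\,\omega_{ij},\qquad w_{ij}\in\mathbf Z.\tag{3.3}$$

The family is defined over $C_N$, so this class is invariant under permutations of $x_1,\dots,x_N$. The transposition of $i$ and $j$ reverses the sign of $\omega_{ij}$, and permutes the other basis elements among themselves up to sign. Therefore $w_{ij}=-w_{ij}=0$. The same reasoning applies to $E_-$, and we obtain

$${\rm ch}_k(E_\pm)=\pm\sum_{j=1}^N\omega_{0j}.\tag{3.4}$$

Next, put the observer at the origin and let the vortices move independently on concentric spheres:

$$x_0=0,\qquad x_j=-j\,\hat n_j,\qquad(\hat n_1,\dots,\hat n_N)\in\Sigma=(S^{2k})^N.\tag{3.5}$$

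This is one of the standard "planetary" cycles of configuration space [14]. Let $u_j$ be the generator coming from the $j$-th factor. Then $\omega_{0j}$ restricts to $u_j$, so on $\Sigma$

$${\rm ch}_k(E_\pm)=\pm(u_1+\dots+u_N).\tag{3.6}$$

We have no comparable control of the higher components of the Chern character. They depend on how the vortices influence one another. The key point is that they drop out modulo a suitable prime.

Let $V$ be any complex bundle on $\Sigma$. By (i), its class has an expansion

$$[V]=\sum_{I\subset\{1,\dots,N\}}m_I\prod_{j\in I}\beta_j,\qquad m_I\in\mathbf Z.$$

Thus ${\rm ch}(V)=\sum_I m_Iu_I$, where $u_I=\prod_{j\in I}u_j$. Since $u_I^2=0$ for nonempty $I$, equation (2.2) gives

$$c(V)=\prod_{I\ne\emptyset}\Big(1+(-1)^{k|I|-1}\,(k|I|-1)!\;m_I\,u_I\Big).\tag{3.7}$$

The cohomology of $\Sigma$ has no torsion, so (3.7) holds over the integers.

For $k\geq2$, choose a prime $\ell$ with $k\le\ell\le2k-1$. One exists by Bertrand's postulate. For D4-, D2- and D0-branes we can take $\ell=3,5,7$. This prime divides $(k|I|-1)!$ whenever $|I|\ge2$, but it does not divide $a=\pm(k-1)!$. Writing $m_j$ for $m_{\{j\}}$, we find

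$$c(V)\equiv\prod_{j=1}^N(1+a\,m_j\,u_j)\pmod\ell.\tag{3.8}$$

If exactly $s$ of the $m_j$ are prime to $\ell$, then $c_{ks}(V)$ is nonzero modulo $\ell$. Consequently

$${\rm rank}\,V\ \ge\ k\cdot\#\{j:\ \ell\nmid m_j\}.\tag{3.9}$$

This use of Bott integrality is in the tradition of the proofs that spheres and their products lack almost complex structures [17]. Top Chern classes on products of two-spheres were used to bound ranks in [18].

For $V=E_\pm|_\Sigma$, all $m_j$ equal $\pm1$ by (3.6). Hence $r_\pm\ge kN$, which proves (B) for $k\ge2$.

For example, with two D0-branes, (3.7) reads

$$c_8(E_+)=(36-5040\,m_{\{1,2\}})\,u_1u_2 .$$

The integer $m_{\{1,2\}}$ contains the effect of the interaction, and no value of it makes $c_8$ vanish.

*Codimension Three: D6-Branes*

For $k=1$ there is no suitable prime, and the answer is indeed smaller. Let $\lambda(\hat n)\subset\mathbf C^2$ be the positive eigenline of $\Gamma\cdot\hat n$. For $x\notin b$, put $\hat n_j=(x-x_j)/|x-x_j|$ and form the product

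$$\Lambda(b,x)=\lambda(\hat n_1)\cdots\lambda(\hat n_N)\ \subset\ {\rm Sym}^N\mathbf C^2=\mathbf C^{N+1}.\tag{3.10}$$

These are the polynomials that Atiyah introduced in his work on the Berry–Robbins problem [19]. A product of nonzero linear forms is nonzero, so $\Lambda$ is a line. It does not depend on the ordering of the points, and as a line bundle it is $\bigotimes_j\lambda(\hat n_j)$.

With $\Pi_\Lambda$ the orthogonal projector onto $\Lambda$, set

$$T(b,x)=\min\{1,{\rm dist}(x,b)\}\,(2\Pi_\Lambda-1),\tag{3.11}$$

extended by zero on $b$. On a small sphere around $x_j$, the $j$-th factor of $\Lambda$ has unit charge and the others are trivial. Thus (3.11) is a family on $N+1$ D9-branes.

At $x_j$, the remaining factors of $\Lambda$ form a nontrivial line bundle over the space of positions. The same kind of twisting appears in the Gibbons–Manton torus bundle of widely separated monopoles [20].

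For the converse, we use rational cohomology. The $\mathfrak S_N$-invariants in the regular representation of $\mathfrak S_{N+1}$ have dimension $N+1$. Put $y=\sum_j\omega_{0j}$. The invariant classes $1,y,\dots,y^N$ lie in different degrees, and are nonzero on $\Sigma$. Therefore

$$H^*(F_{N+1};\mathbf Q)^{\mathfrak S_N}=\mathbf Q[y]/(y^{N+1}).\tag{3.12}$$

It follows that $c(E_\pm)=P_\pm(y)$ for polynomials $P_\pm$ of degree at most $r_\pm$. Equation (3.4), whose derivation applies also to $k=1$, gives $P_\pm=1\pm y+\dots$.

On the other hand, $c(E)$ is pulled back from $H^*(F_N;\mathbf Q)^{\mathfrak S_N}=\mathbf Q$, so $c(E)=1$. Hence $P_+P_-\equiv1$ modulo $y^{N+1}$. If $r_++r_-\le N$, this congruence is an equality of polynomials. That is impossible, since neither factor is constant. This completes the proof of (B).

*Comments on the Assumptions*

The lower bounds in (B) do not come from pointlike cores or from close encounters. Suppose that a family is given only for large separations, with $T$ invertible outside balls of a fixed radius around the $x_j$. Dilate each point of $F_{N+1}$ by a continuous, permutation invariant factor until all its distances are large. This pulls $E_\pm$ back to $F_{N+1}$ and preserves the classes $\omega_{ij}$, so the proof goes through. The bounds also hold on any curved space, as one sees by confining the vortices to a coordinate ball.

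Since the center of $U(n)$ acts trivially on $T$, one might allow $PU(n)$ bundles in the definition of a family. For $k\ge2$ this changes nothing. We have $H^2(F_N;\mathbf Z)=H^3(F_N;\mathbf Z)=0$, so over $F_N\times\mathbf R^{2k+1}$ such a bundle has a lift to $U(n)$, unique up to isomorphism. The class (3.3) is then still invariant.

Linear growth survives even if the branes are distinguishable. For $k\geq 2$, *a family defined only over $F_N$ has*

$$n\ \ge\ 2k\,\big(N-\lfloor N/\ell\rfloor\big).\tag{3.13}$$

Here the $w_{ij}$ in (3.3) need not vanish. Extend them antisymmetrically. In (3.5), for $1\le i<j$, the vector $x_i-x_j=j\hat n_j-i\hat n_i$ can be deformed to $j\hat n_j$ without passing through zero. So the class $\omega$ of a pair, ordered from the inner to the outer vortex, restricts to the generator of the outer sphere.

We are free to choose which vortex goes on which sphere, and we do so from the outside in. Let $A$ be the set of labels not yet placed. Putting $v\in A$ at radius $j=|A|$ gives $m_j=\mu_v$, where

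$$\mu_v=1+\sum_{i\in A\setminus\{v\}}w_{iv},\qquad\sum_{v\in A}\mu_v=|A|.\tag{3.14}$$

Whenever $\ell\nmid j$, some $\mu_v$ is prime to $\ell$, and we choose that $v$. At the other steps we choose arbitrarily. Then (3.9) gives $r_+\ge k(N-\lfloor N/\ell\rfloor)$. A separate choice of ordering gives the same bound on $r_-$, and (3.13) follows.

### 3.3 Vortices with linear cores

The profile (2.5) is distinguished physically, since it reproduces the D-brane tension in boundary string field theory [21]. We therefore also count the D9-branes needed when every vortex has this profile near its center.

Let $Z=\{(b,x):x\in b\}$ be the locus of the cores. We say that a family has *linear cores* if, in a neighborhood of $Z$, there is an orthogonal decomposition

$$E=(\mathcal S\otimes L)\oplus E',\qquad T=\big(\Gamma\cdot(x-x_i)\otimes1\big)\oplus T'.\tag{3.15}$$

Here $x_i$ is the nearby point of $b$, $L$ is a line bundle, and $T'$ is invertible. Write $E'_\pm$ for the positive and negative subbundles of $T'$. Their ranks are $r'_\pm=r_\pm-2^{k-1}$.

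**(C)** *For $k\ge2$, a family of $N$ vortices with linear cores exists on $n$ D9-branes if and only if*

$$n\ \ge\ 2^k+2k(N-1).\tag{3.16}$$

For necessity, put $x_1$ at the origin and let $x_j=-j\hat n_j$ for $j\ge2$. Place the observer at a fixed point $x_0\neq0$, so close to the origin that (3.15) applies throughout this compact family.

On the resulting product of $N-1$ spheres, $\omega_{01}$ vanishes and $\omega_{0j}=u_j$ for $j\geq 2$. The matrix $\Gamma\cdot x_0$ is constant. The line bundle $L$ is trivial, because the product has no $H^2$. Thus (3.4) gives

$${\rm ch}_k(E'_\pm)=\pm(u_2+\dots+u_N).$$

By (3.9), $r'_\pm\ge k(N-1)$, which implies (3.16).

For sufficiency, begin with $E=\mathcal S\otimes\mathbf C^b$ and $T=\bigoplus_i\Gamma\cdot(x-x_i)$. This family has linear cores and $r'_\pm=2^{k-1}(N-1)$. We show that one D9-brane can be removed whenever $r'_+>k(N-1)$, leaving $r'_-$ and the linear cores unchanged.

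Put $D=2k(N-1)$. Choose a closed tubular neighborhood $U$ of $Z$ on which (3.15) holds, and let $W$ be the closure of its complement in $C_N\times\mathbf R^{2k+1}$. Now $Z\cong F_N/\mathfrak S_{N-1}$. So both $U$ and $C_N\times\mathbf R^{2k+1}$ have the homotopy type of complexes of dimension $D$.

Since $2r'_+>D$, the bundle $E'_+$ has a unit section $s$ over $U$. On $\partial U=\partial W$ this is a unit section of $E_+$. The obstructions to extending it over $W$ lie in

$$H^j\big(W,\partial W;\,\pi_{j-1}(S^{2r_+-1})\big),\qquad j\ge2r_+ .\tag{3.17}$$

The coefficients are untwisted, because the structure group $U(r_+)$ is connected. By excision, these are cohomology groups of the pair $(C_N\times\mathbf R^{2k+1},U)$. The long exact sequence of that pair shows that they vanish for $j>D+1$. But $2r_+=2r'_++2^k>D+1$. Hence $s$ extends to a global unit section of $E$, lying in $E_+$ away from $Z$ and in $E'_+$ on $U$.

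Now replace $E$ by $s^\perp$, and $T$ by its compression to $s^\perp$. Away from $Z$,

$$s^\perp=(E_+\cap s^\perp)\oplus E_- .$$

The compression is block diagonal, positive on the first summand and negative on the second, so it is invertible. On $U$, the summand $\mathcal S\otimes L$ is untouched, and the same argument shows that the compression of $T'$ is invertible. We have obtained a family with linear cores in which $r'_+$ is smaller by one.

The argument works equally for $r'_-$. Repeating it until $r'_+=r'_-=k(N-1)$ proves (C).

For D0-branes the bound (3.16) is $8N+8$. The sixteen D9-branes of [1] therefore have room for exactly one freely moving vortex of the form (2.5).

## 4. K-Theory and Matrix Theory

The classical bosonic configurations of Matrix theory are nine Hermitian $N\times N$ matrices $X=(X^1,\dots,X^9)$, with $U(N)$ acting by conjugation. Commuting matrices with distinct joint eigenvalues describe separated D0-branes.

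We say that $n$ D9-branes *contain this configuration space* if there are a representation $\rho:U(N)\to U(n)$ and a continuous Hermitian $n\times n$ tachyon $T(X,x)$ with two properties. First, the tachyon is gauge covariant:

$$T(gXg^{-1},x)=\rho(g)\,T(X,x)\,\rho(g)^{-1}.\tag{4.1}$$

Second, when the $X^m$ commute and have distinct joint eigenvalues $x_1,\dots,x_N$, the tachyon has a unit vortex at each $x_i$ and is invertible elsewhere.

**(D)** *The configuration space of $U(N)$ Matrix theory is contained in $n$ D9-branes if and only if $n\ge8N$. For $n=8N$ the tachyon can be chosen to be invertible at large $|x|$, with total charge $N$, for every $X$, commuting or not.*

For necessity, restrict to diagonal matrices with distinct joint eigenvalues. They form a copy of $F_N$, on which the permutation matrices act freely. By (4.1), $T$ descends to the bundle

$$(F_N\times\mathbf R^9\times\mathbf C^n)/\mathfrak S_N$$

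over $C_N\times\mathbf R^9$. This is a family in the sense of section 3.1, and (B) gives $n\ge8N$. Only the separated D0-branes enter this argument. It is therefore unchanged if $\rho$ is replaced by an arbitrary equivariant bundle, or if one keeps only the Coulomb branch.

For the construction, we evaluate the vortex (2.8) on the matrices $x-X$, using the usual ordered functional calculus. Let $P^m_{\lambda}$ be the spectral projector of $X^m$ for the eigenvalue $\lambda$. On $\mathbf C^8\otimes\mathbf C^N$ define

$$\mathcal A(X,x)=\sum_{\lambda_1,\dots,\lambda_9}\tau(x-\vec\lambda)\otimes P^1_{\lambda_1}\cdots P^9_{\lambda_9},\qquad T=\tfrac12(\mathcal A+\mathcal A^\dagger).\tag{4.2}$$

This satisfies (4.1) with $\rho(g)=1\otimes g$. For commuting matrices, the products in (4.2) are the joint spectral projectors, so $T=\bigoplus_i\tau(x-x_i)$.

The individual projectors jump when eigenvalues cross, but their combination in (4.2) is continuous. To check this, restrict $(X,x)$ to a bounded set. Then all the arguments $x-\vec\lambda$ stay in a bounded region. Replace $\tau$ by a smooth, compactly supported function that agrees with it there, and write that function as $\int d^9p\,\hat\tau(p)e^{ip\cdot x}$. We obtain

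$$\mathcal A(X,x)=\int d^9p\;e^{ip\cdot x}\,\hat\tau(p)\otimes e^{-ip_1X^1}\cdots e^{-ip_9X^9}.\tag{4.3}$$

Since $\hat\tau$ decreases rapidly, this is continuous in $(X,x)$.

Finally, the products of projectors sum to the identity, so

$$\mathcal A-\tau(x)\otimes1=\sum_{\vec\lambda}\big(\tau(x-\vec\lambda)-\tau(x)\big)\otimes P^1_{\lambda_1}\cdots P^9_{\lambda_9}.\tag{4.4}$$

There are at most $N^9$ terms. At fixed $X$, each is $O(1/|x|)$, because $\tau$ depends only on the direction of $x$ at large distance. Thus $T$ approaches $J(x/|x|)\otimes1_N$ uniformly in the direction, and its total charge is $N$. This proves (D).

The tachyon (4.2) uses half as many D9-branes as $\Gamma\cdot(x-X)$, and no further reduction is possible. In particular, a $U(16)$ theory contains the configuration space of Matrix theory precisely for $N\le2$. Any single arrangement of D0-branes fits into it, as stated in [1], but for $N\geq3$ these arrangements cannot be chosen continuously.

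This is a statement about classical configuration spaces. It does not exclude a quantum relation between the two theories that is not induced by a map of configurations. One possibility of that kind would be to give the vortices extra moduli, fibered over $C_N$ without a section. D0-branes have no such moduli, so these would have to disappear from the low-energy spectrum.

*Comparison to Type IIB Theory*

It is natural to ask whether moving branes of Type IIB theory also require a growing number of brane–antibrane pairs. They do not.

Consider $N$ points in the transverse space $\mathbf R^{2k}$. Surround them by disjoint balls, with a common radius $\epsilon$ depending continuously on the configuration. By (iii), there is a map $g:S^{2k-1}\to U(k)$ whose clutching bundle on $S^{2k}$ has unit charge. Give $k$ antibranes the trivial bundle. Give $k$ branes the bundle obtained by regluing the trivial one with $g$ along the boundary of every ball. Take the tachyon to be the identity outside the balls, and

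$$T=\frac{|x-x_i|}{\epsilon}\;g\!\left(\frac{x-x_i}{|x-x_i|}\right)\tag{4.5}$$

inside the $i$-th ball. This depends continuously on the unordered positions, and uses $k$ pairs for every $N$.

The construction works because a Type IIB vortex is topologically pure gauge outside its core, so that different vortices can be inserted independently. A Type IIA vortex is a monopole, and the splitting (2.1) remains twisted on every surrounding sphere. Equation (3.8) shows that for $N$ moving D0-branes these twists multiply to a nonzero class $c_{4N}$ in each of $E_+$ and $E_-$. Each D0-brane thus costs eight D9-branes.

## References

[1] P. Hořava, *Type IIA D-branes, K-theory, and Matrix theory*, Adv. Theor. Math. Phys. **2** (1998) 1373, hep-th/9812135.

[2] A. Sen, *Tachyon condensation on the brane antibrane system*, hep-th/9805170.

[3] E. Witten, *D-branes and K-theory*, hep-th/9810188.

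[4] T. Banks, W. Fischler, S. Shenker and L. Susskind, *M theory as a matrix model: a conjecture*, hep-th/9610043.

[5] E. Witten, *Overview of K-theory applied to strings*, hep-th/0007175, §3.1.

[6] D. Gao and K. Hori, *On the structure of the Chan-Paton factors for D-branes in Type II orientifolds*, arXiv:1004.3972.

[7] K. Olsen and R. Szabo, *Constructing D-branes from K-theory*, hep-th/9907140.

[8] K. Hashimoto and S. Terashima, *Stringy derivation of Nahm construction of monopoles*, hep-th/0507078; *ADHM is tachyon condensation*, hep-th/0511297.

[9] M. Karoubi, *K-Theory: An Introduction*, Springer, 1978.

[10] D. Husemoller, *Fibre Bundles*, 3rd ed., Springer, 1994.

[11] M. Atiyah, R. Bott and A. Shapiro, *Clifford modules*, Topology **3**, Suppl. 1 (1964) 3.

[12] M. Rørdam, F. Larsen and N. Laustsen, *An Introduction to K-Theory for C\*-Algebras*, Cambridge University Press, 2000.

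[13] G. Moore and E. Witten, *Self-duality, Ramond-Ramond fields, and K-theory*, hep-th/9912279.

[14] F. Cohen, *The homology of $\mathcal C_{n+1}$-spaces*, in Lecture Notes in Math. **533**, Springer, 1976; E. Fadell and S. Husseini, *Geometry and Topology of Configuration Spaces*, Springer, 2001.

[15] G. d'Antonio and G. Gaiffi, *Symmetric group actions on the cohomology of configurations in $\mathbf R^d$*, arXiv:0909.4877, Theorem 5 and §4.2.

[16] P. Blagojević and G. Ziegler, *Convex equipartitions via equivariant obstruction theory*, arXiv:1202.5504, §3.

[17] A. Borel and J.-P. Serre, *Groupes de Lie et puissances réduites de Steenrod*, Amer. J. Math. **75** (1953) 409; B. Datta and S. Subramanian, *Nonexistence of almost complex structures on products of even-dimensional spheres*, Topology Appl. **36** (1990) 39.

[18] J. Villadsen, *Simple C\*-algebras with perforation*, J. Funct. Anal. **154** (1998) 110.

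[19] M. Atiyah, *The geometry of classical particles*, Surveys in Differential Geometry **7** (2000) 1.

[20] G. Gibbons and N. Manton, *The moduli space metric for well-separated BPS monopoles*, hep-th/9506052; R. Bielawski, *Monopoles and the Gibbons-Manton metric*, hep-th/9801091.

[21] D. Kutasov, M. Mariño and G. Moore, *Remarks on tachyon condensation in superstring field theory*, hep-th/0010108.
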